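\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
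\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\title[Counting indecomposable integrally closed modules]{Counting indecomposable integrally closed modules over a two-dimensional regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a complete ideal of finite colength in a two-dimensional regular local ring. For every $r$, we decide whether $I$ is the Fitting ideal of an indecomposable integrally closed module of rank $r$. This completes a characterization obtained by Hayasaka and Kodiyalam for $r\le 3$. When the residue field is infinite, we also determine the number of isomorphism classes of such modules for every pair $(I,r)$.
\end{abstract}

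\maketitle

\section{Introduction}

Let $(R,\fkm)$ be a two-dimensional regular local ring with residue field $k$. By the work of Zariski \cite{Za}, \cite[Appendix 5]{ZS}, the complete (integrally closed) $\fkm$-primary ideals of $R$ are closed under products, and each of them factors uniquely into simple ones. Kodiyalam \cite{Ko} carried a large part of this theory over to modules which are integrally closed in the sense of Rees \cite{Re}. A finitely generated torsion-free module $M$ has finite colength in the free module $F=M^{**}$, and its basic invariant is the ideal
$$I(M)=\Fitt_0(F/M).$$
This ideal is complete when $M$ is integrally closed, and it turns direct sums into products. So one would like to know how the indecomposable integrally closed modules are distributed over the complete ideals.

For a complete $\fkm$-primary ideal $I$, let $\cM(I,r)$ be the set of isomorphism classes of indecomposable integrally closed $R$-modules $M$ of rank $r$ with $I(M)=I$, and let $\nu(I,r)$ be its cardinality. Then $\nu(I,1)=1$, and $\nu(I,r)=0$ for $r>\ord(I)$. Kodiyalam produced indecomposable modules from simple ideals and asked whether $I(M)$ must be simple for indecomposable $M$ of rank at least two. Hayasaka \cite{Ha1} gave a negative answer, and treated monomial ideals in higher rank in \cite{Ha2}. The best known existence results are the following.

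\begin{Theorem}\label{known}
Suppose that $k$ is infinite. Let $I$ be a complete $\fkm$-primary ideal of order $n$, and let $r\ge2$.
\begin{enumerate}
\item {\rm (Hayasaka \cite{Ha1})} If $I$ is monomial in a regular system of parameters $x,y$, and either $n\ge3$, or $n=2$ and $xy\notin I$, then $\cM(I,2)\ne\emptyset$.
\item {\rm (Hayasaka--Kodiyalam \cite{HK2})} If $r<n$, then $\cM(I,r)\neq\emptyset$. The same holds for $r=n$, unless $I=I_1I_2$ for complete $\fkm$-primary ideals of orders $r_1,r_2$ such that
\begin{gather*}
\ell_R(R/I)=\ell_R(R/I_1)+\ell_R(R/I_2)+r_1r_2,\\
\fkm^{r-1}=\fkm^{r_2-1}I_1+\fkm^{r_1-1}I_2.
\end{gather*}
\end{enumerate}
\end{Theorem}

Hayasaka and Kodiyalam also proved the non-existence results needed for a characterization when $r=2$ \cite{HK1} and $r=3$ \cite{HK2}. As they point out, in these ranks a decomposable module has an ideal as a direct summand, and they leave the higher ranks open. A step towards classification in the case $r=n$ is taken in \cite[Theorem 16]{HK3}. This leads to the following question.

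\begin{Question}\label{ques}
For which pairs $(I,r)$ is $\cM(I,r)$ non-empty? When is it finite, and how many elements does it have?
\end{Question}

In this article we answer Question \ref{ques} for all pairs. Let $n=\ord(I)$. We call $I$ \emph{unidirectional} if the space of binary forms $(I+\fkm^{n+1})/\fkm^{n+1}$ is spanned by a single power of an irreducible form.

\begin{Theorem}\label{main1}
Let $R$ be a two-dimensional regular local ring with arbitrary residue field, $I$ a complete $\fkm$-primary ideal of order $n$, and $r\ge2$. There is an indecomposable integrally closed module $M$ of rank $r$ with $I(M)=I$ if and only if either
\begin{enumerate}
\item $r<n$, or
\item $r=n$ and $I$ is unidirectional.
\end{enumerate}
\end{Theorem}

For infinite $k$, the ``if'' part follows from Theorem \ref{known} (2); see Remark \ref{compare}. The new part is the converse in every rank. It comes from a description of all integrally closed modules of rank $n$ without free summands (Theorem \ref{rankn}).

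For the second result, let $d\le n$ be the degree of the greatest common divisor of the forms in $(I+\fkm^{n+1})/\fkm^{n+1}$. The irreducible factors of this divisor correspond to the \emph{base points} $p$ of $I$ on the blow-up of $\fkm$. We write $(T_p,\fkn_p)$ for the local ring at $p$, $u_p$ for a generator of $\fkm T_p$, and $I_p=u_p^{-n}IT_p$ for the transform of $I$. A unidirectional ideal has exactly one base point.

\begin{Theorem}\label{main2}
Suppose that $k$ is infinite. Let $I$ be a complete $\fkm$-primary ideal of order $n$, and let $2\le r\le n$.
\begin{enumerate}
\item If $r\le n-2$, then $\nu(I,r)=|k|$.
\item Let $r=n-1$. If $I_p\subset\fkn_p^3$ or $I_p\subset((u_p)+\fkn_p^2)^2$ for some base point $p$, then $\nu(I,r)=|k|$. Otherwise $\nu(I,r)$ is finite, and
$$\nu(I,r)=\begin{cases}P_I(1)&(d<n)\\ P_I'(1)-P_I(1)&(d=n),\end{cases}$$
where $P_I(t)=\prod_pP_{I_p,u_p}(t^{\deg p})$ is a product, over the base points, of the polynomials given explicitly in Proposition \ref{finite}.
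\item Let $r=n$, and let $I$ be unidirectional with base point $p$. Then
$$\nu(I,n)=\sum_{j=1}^{\ord(I_p)}\nu(I_p,j).$$
This is finite if and only if $\ord(I_p)\le2$, or $\ord(I_p)=3$ and the transforms of $I_p$ at all of its base points have order at most $2$.
\end{enumerate}
\end{Theorem}

The recursion in (3) terminates, because the colength drops under transforms. So the two theorems compute $\nu(I,r)$ in all cases. In ranks $n$ and $n-1$ the counts come from explicit bijections. For $2\le r\le n-2$ we construct infinite families, but we do not list all the modules.

Our method is to replace a module by a coherent sheaf supported on the exceptional curve of the blow-up. The use of cohomology on blow-ups to study complete ideals goes back to Lipman \cite{Li}.

Section 2 fixes the notation and recalls the facts we need. Section 3 sets up the correspondence between modules and sheaves. In section 4 we treat the case $r=n$, construct families for $r<n$, and prove Theorem \ref{main1}. Section 5 deals with $r=n-1$. In section 6 we prove Theorem \ref{main2} and give examples.

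Throughout, $K$ is the quotient field of $R$, modules are finitely generated, and sheaves are coherent. We write $\ell$ for length and $\mu$ for the minimal number of generators. The residue field is arbitrary unless we say otherwise. Everything proved for $R$ will also be applied to its quadratic transforms.

\section{Preliminaries}

For a torsion-free module $M$, the integral closure is $\overline M=\bigcap_V MV$, where $V$ runs over the discrete valuation rings of $K$ containing $R$. It commutes with direct sums. If $M$ has finite colength in a free module $F$, then $F$ is canonically $M^{**}$ \cite[Proposition 2.1]{Ko}, and $M$ has no free summand if and only if $M\subset\fkm F$.

\begin{Proposition}[Kodiyalam {\cite[Theorem 5.4]{Ko}}]\label{kod}
If $M$ is integrally closed, then so is $I(M)$.
\end{Proposition}

In \cite{Ko} the residue field is infinite. The general case follows by passing to $R'=R[t]_{\fkm R[t]}$. Indeed, testing with the Gauss extensions of the rings $V$ shows that $M\otimes R'$ is integrally closed, and $I(M)=I(M\otimes R')\cap R$.

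We will often use the uniqueness of free covers. A surjection from a free module onto a module $C$ is the direct sum of a minimal one and a zero map. Two surjections onto $C$ from the same free module differ by an automorphism of that free module.

\begin{Definition}
A module $Q$ of finite length is \emph{admissible} if the kernel of one, and hence of every, surjection from a free module onto $Q$ is integrally closed.
\end{Definition}

A direct sum is admissible if and only if its summands are. Isomorphisms of torsion-free modules extend to the double duals, and isomorphisms of modules of finite length lift to minimal free covers. Both operations respect direct sums. Hence we have the following.

\begin{Lemma}\label{quot}
The assignment $M\mapsto M^{**}/M$ identifies $\cM(I,r)$ with the set of isomorphism classes of indecomposable admissible modules $Q$ with $\mu(Q)=r$ and $\Fitt_0(Q)=I$.
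\end{Lemma}

Note also that $\mu(Q)\le\ord(\Fitt_0(Q))$ for every $Q$ of finite length.

Let $X\to\Spec R$ be the blow-up of $\fkm$, let $Z\cong\mathbb P^1_k$ be the exceptional curve, and put $\cO=\cO_X$ and $\cO(1)=\fkm\cO$. We regard each $\cO(j)$ as a subsheaf of $K$. Recall that
$$H^0(\cO(j))=\fkm^j\quad(j\ge0),\qquad H^1(\cO(j))=0\quad(j\ge-1).$$
Since $X$ is covered by two affine open sets, $H^1$ is right exact. Thus
\begin{equation}\label{van}
H^1(\cE)=H^1(\cE(-1))=0\quad\text{if $\cE$ is globally generated.}
\end{equation}

The closed points $p$ of $X$ lie on $Z$. For each of them, $(T_p,\fkn_p)$ denotes the local ring, $u_p$ a fixed generator of $\fkm T_p$, and $\deg p=[T_p/\fkn_p:k]$. For an $\fkm$-primary ideal $I$ of order $n$, we have $I\cO=\cI(n)$, where $\cI$ is an ideal sheaf with stalks $I_p$. The base points are the finitely many $p$ with $I_p\ne T_p$. Put $e_p=\ell_{T_p}(T_p/(I_p+(u_p)))$. The divisor $\sum e_p\,p$ on $Z$ is defined by the greatest common divisor of the initial forms of degree $n$ of $I$. Therefore
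\begin{equation}\label{deg}
\ord(I_p)\le e_p,\qquad \sum_p e_p\deg p=d\le n.
\end{equation}
In particular, $I$ is unidirectional if and only if $d=n$ and there is exactly one base point.

The next lemma is a global form of \cite[Propositions 4.3 and 4.6]{Ko}. We include a proof which works for any residue field.

\begin{Lemma}\label{local}
Let $M$ have finite colength in a free module $F$, and let $\cE=M\cO\subset F\otimes\cO$. Then $M$ is integrally closed if and only if $H^0(\cE)=M$ and $\cE_p$ is an integrally closed $T_p$-module for every closed point $p$.
\end{Lemma}

\begin{proof}
Since $X$ is proper over $R$, every discrete valuation ring of $K$ containing $R$ contains some $T_p$. Hence $\overline M=\bigcap_p\overline{\cE_p}$, while $H^0(\cE)=\bigcap_p\cE_p$. This proves the ``if'' part.

Suppose that $M=\overline M$. The same equalities give $H^0(\cE)=M$. The sheaf $\cV=\cE^{**}$ is locally free, $\cV/\cE$ has finite support, and $\overline{\cE_p}\subset\cV_p$. Let $f\in\overline{\cE_p}$. As $H^1(\cE)=0$, there is $s\in H^0(\cV)$ with $s-f\in\cE_p$ and $s\in\cE_q$ for all closed points $q\ne p$. Then $s\in\overline M=M$, and so $f\in\cE_p$.
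\end{proof}

Thus, if $I$ is complete, then $H^0(I\cO)=I$ and every $I_p$ is complete. Moreover \eqref{van} gives $\fkm^n/I\cong\bigoplus_pT_p/I_p$, so that
\begin{equation}\label{drop}
\ell_{T_p}(T_p/I_p)<\ell_R(R/I).
\end{equation}

\section{Integrally closed modules and sheaves on the blow-up}

In this section, $\cG$ denotes a globally generated sheaf on $X$ whose support is contained in $Z$. We write $\lambda(\cG)$ for the length of its stalk at the generic point of $Z$, $\cQ(\cG)$ for its largest subsheaf with finite support, and $Q_p(\cG)$ for the stalk of $\cQ(\cG)$ at $p$.

\begin{Definition}
The sheaf $\cG$ is \emph{admissible} if every $Q_p(\cG)$ is an admissible $T_p$-module. For a surjection $\varphi:F\to H^0(\cG)$ from a free $R$-module, let $\cK$ be the kernel of the induced surjection $F\otimes\cO\to\cG$, and put
$$M(\cG,\varphi)=H^0(\cK(1))\subset\fkm F.$$
We write $M(\cG)$ for this module when $\varphi$ is minimal.
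\end{Definition}

Since $\cG$ is killed by a power of $\fkm$, the module $M(\cG,\varphi)$ has finite colength in $F$. The construction respects direct sums, and it gives $\fkm$ when $\cG=0$ and $F=R$. By the uniqueness of free covers, $M(\cG)$ is well defined up to isomorphism, and
\begin{equation}\label{split}
M(\cG,\varphi)\cong M(\cG)\oplus\fkm^{\oplus c},\qquad c=\rank F-\mu_R(H^0(\cG)).
\end{equation}

\begin{Proposition}\label{dict}
Let $M=M(\cG,\varphi)$ and $r=\rank F$.
\begin{enumerate}
\item $M\cO=\cK(1)$. Hence $\cG\cong(F\otimes\cO)/(M\cO)(-1)$ is determined by $M$.
\item $I(M)T_p=u_p^{\,r+\lambda(\cG)}\Fitt_0(Q_p(\cG))$ for every closed point $p$.
\item $M$ is integrally closed if and only if $\cG$ is admissible.
\end{enumerate}
Conversely, every integrally closed module without free summands is of the form $M(\cG,\varphi)$.
\end{Proposition}

\begin{proof}
(1) This is the usual regularity argument of Castelnuovo and Mumford. We have $H^1(\cK)=0$, because $\varphi$ is surjective and $H^1(\cO)=0$. The Koszul complex on two generators of $\fkm$ gives exact sequences
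$$0\to\cK(j-1)\to\cK(j)^{\oplus2}\to\cK(j+1)\to0.$$
They show first that $H^1(\cK(j))=0$ for all $j\ge0$, and then that $H^0(\cK(j+1))=\fkm H^0(\cK(j))$ for all $j\ge1$. Thus $H^0(\cK(j))=\fkm^{j-1}M$ for $j\ge1$. For large $j$ the sheaf $\cK(j)$ is globally generated, so $\cK(j)=(M\cO)(j-1)$. This proves (1).

(2) Let $V\subset F\otimes T_p$ be the preimage of $Q_p(\cG)\subset\cG_p$. The quotient $(F\otimes T_p)/V$ has no non-zero submodule of finite length, so $V$ is free of rank $r$. This quotient is killed by a power of $u_p$ and has length $\lambda(\cG)$ at the prime $(u_p)$. So the determinant of the inclusion $V\subset F\otimes T_p$ is a unit times $u_p^{\lambda(\cG)}$. Now (2) follows from $MT_p=u_p\cK_p$ and $V/\cK_p=Q_p(\cG)$.

(3) The last equality also shows that $MT_p\cong\cK_p$ is integrally closed if and only if $Q_p(\cG)$ is admissible. Since $H^0(M\cO)=M$ by (1), Lemma \ref{local} applies.

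Finally, let $M\subset\fkm F$ be integrally closed, with $F=M^{**}$. Put $\cK=(M\cO)(-1)\subset F\otimes\cO$ and $\cG=(F\otimes\cO)/\cK$. By \eqref{van}, the map $\varphi:F\to H^0(\cG)$ is surjective. By Lemma \ref{local}, $M=H^0(\cK(1))=M(\cG,\varphi)$.
\end{proof}

The rest of the article is based on the following correspondence.

\begin{Theorem}\label{corr}
Let $I$ be a complete $\fkm$-primary ideal of order $n$, and let $r\ge2$. Then $\cG\mapsto M(\cG)$ identifies $\cM(I,r)$ with the set of isomorphism classes of indecomposable admissible sheaves $\cG$ such that
$$\mu_R(H^0(\cG))=r,\qquad\lambda(\cG)=n-r,\qquad\Fitt_0(Q_p(\cG))=I_p\ \text{ for all }p.$$
\end{Theorem}

\begin{proof}
By Proposition \ref{dict} and \eqref{split}, an indecomposable integrally closed module of rank at least two is isomorphic to $M(\cG)$ for an admissible sheaf $\cG$, which is unique up to isomorphism.

A non-trivial decomposition of $\cG$ gives one of $M(\cG)$. Conversely, suppose that $M(\cG)=M_1\oplus M_2$ with $M_i\ne0$. Each $M_i$ is integrally closed without free summands, so $M_i=M(\cG_i,\varphi_i)$. Then $\cG\cong\cG_1\oplus\cG_2$ and $\varphi=\varphi_1\oplus\varphi_2$. Since $\varphi$ is minimal, both $\cG_i$ are non-zero. So $M(\cG)$ is indecomposable if and only if $\cG$ is.

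The rank of $M(\cG)$ is $\mu_R(H^0(\cG))$. By Proposition \ref{kod} and Lemma \ref{local}, $I(M(\cG))=I$ if and only if these two ideals have the same extension to every $T_p$. By Proposition \ref{dict} (2), this amounts to the last two conditions.
\end{proof}

\section{Indecomposability}

Let $I$ be a complete $\fkm$-primary ideal of order $n$. We regard a $T_p$-module of finite length as a sheaf supported at $p$. If $Q$ is such a module and $\Fitt_0(Q)=I_p$, then $Q/u_pQ$ has length $e_p$ over the discrete valuation ring $T_p/(u_p)$. Since $\fkm Q=u_pQ$, we get
\begin{equation}\label{gens}
\mu_R(Q)=\dim_kQ/u_pQ=e_p\deg p.
\end{equation}

We begin with the largest possible rank.

\begin{Theorem}\label{rankn}
Let $n\ge2$.
\begin{enumerate}
\item Up to isomorphism, the integrally closed modules $M$ of rank $n$ without free summands and with $I(M)=I$ are exactly the modules
$$\fkm^{\oplus(n-d)}\oplus\bigoplus_pM(Q_p),$$
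where $p$ runs over the base points and $Q_p$ is an admissible $T_p$-module with $\Fitt_0(Q_p)=I_p$. The summand $M(Q_p)$ has rank $e_p\deg p$, and $M$ determines each $Q_p$ up to isomorphism.
\item If $I$ is not unidirectional, then $\cM(I,n)=\emptyset$.
\item If $I$ is unidirectional with base point $p$, then there is a bijection
$$\coprod_{j=1}^{\ord(I_p)}\cM(I_p,j)\longrightarrow\cM(I,n),\qquad N\longmapsto M(N^{**}/N).$$
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition \ref{dict}, the modules in (1) are the $M(\cG,\varphi)$ with $\rank F=n$, $\cG$ admissible, $\lambda(\cG)=0$ and $\Fitt_0(Q_p(\cG))=I_p$ for all $p$. Here $\lambda(\cG)=0$ means that $\cG$ has finite support, that is, $\cG=\bigoplus_pQ_p$. By \eqref{gens} and \eqref{deg}, $\mu_R(H^0(\cG))=d$. So (1) follows from \eqref{split}.

As $n\ge2$, the module in (1) can be indecomposable only if $d=n$ and there is a single base point. This gives (2). Assertion (3) follows from Theorem \ref{corr}, \eqref{gens}, and Lemma \ref{quot} applied to $T_p$.
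\end{proof}

\begin{Corollary}\label{order2}
Let $(T_0,\fka_0)=(R,I)$ with $\ord(I)\le2$. As long as $\fka_i$ is unidirectional of order two, let $T_{i+1}$ be the local ring at its base point and let $\fka_{i+1}$ be the transform of $\fka_i$ there. This process stops at some $(T_s,\fka_s)$, and $\nu(I,2)=s$.
\end{Corollary}

\begin{proof}
The process stops by \eqref{drop}, and every $\fka_i$ has order at most two by \eqref{deg}. Theorem \ref{rankn} gives $\nu(\fka_i,2)=1+\nu(\fka_{i+1},2)$ for $i<s$, and $\nu(\fka_s,2)=0$.
\end{proof}

We next construct modules of smaller rank. The module in case (a) below is the module $M_r(I)$ of Hayasaka and Kodiyalam \cite{HK2}, who established its properties by other methods for infinite $k$. Case (b) will supply infinite families.

\begin{Proposition}\label{constr}
Let $2\le r\le n$, and let $J$ be one of the following ideals.
\begin{enumerate}
\item[(a)] $J=\fkm^{r-1}$.
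\item[(b)] $J=(f)+\fkm^r$, where $r\le n-2$ and $f$ is an element of order $r-1$ whose initial form vanishes on a set $\Sigma$ of $r-1$ distinct $k$-rational points of $Z$, none of which is a base point.
\end{enumerate}
Then $\mu(J)=r$. Let $\psi:F=R^r\to J$ be a surjection and put $M=\psi^{-1}(I)$, so that $F/M\cong J/I$. Then $M$ is integrally closed and $I(M)=I$. It is indecomposable if $r<n$, and also if $r=n$ and $I$ is unidirectional. In case {\rm (b)}, the isomorphism class of $M$ determines $\Sigma$.
\end{Proposition}

\begin{proof}
Put $\Sigma=\emptyset$ in case (a). The stalk of $J\cO$ at $p$ is $u_p^{r-1}\fkn_p$ if $p\in\Sigma$, and $u_p^{r-1}T_p$ otherwise. So $H^0(J\cO)$ consists of the elements of $\fkm^{r-1}$ whose class modulo $\fkm^r$ vanishes on $\Sigma$. In other words, $H^0(J\cO)=J$. In case (b), we have $\mu(J)=1+\dim_k\fkm^r/(f\fkm+\fkm^{r+1})=r$. In both cases $I\subset\fkm J$.

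The sheaf $\cN=(I\cO)(-1)$ is contained in $\cO(n-1)\subset J\cO$. Put $\cG=J\cO/\cN$. Since $H^1(\cN)=0$, the composite $\varphi:F\to J\to H^0(\cG)$ is surjective. We have
$$M(\cG,\varphi)=\{z\in\fkm F\mid\psi(z)\in H^0(\cN(1))=I\}=M,$$
because $\psi^{-1}(I)\subset\psi^{-1}(\fkm J)=\fkm F$. The stalks of $\cG$ are
$$\cG_p\cong\begin{cases}T_p/u_p^{n-r}I_p&(p\notin\Sigma)\\ \fkn_p/(u_p^{n-r})&(p\in\Sigma).\end{cases}$$
Hence $\lambda(\cG)=n-r$ and $Q_p(\cG)\cong T_p/I_p$ for all $p$. By Proposition \ref{dict}, $M$ is integrally closed and $I(M)\cO=I\cO$. Thus $I(M)=I$.

If $r=n$ and $I$ is unidirectional with base point $p$, then $M\cong M(T_p/I_p)$, which is indecomposable by Theorem \ref{rankn}.

Suppose that $r<n$. Then $H^0(\cN)\subset\fkm^{n-1}\subset\fkm J$, so $\varphi$ is minimal. The generic stalk of $\cG$ is cyclic. Hence, in any decomposition of $\cG$ into two summands, one summand has finite support. This summand lies in $\cQ(\cG)$, so it is supported at base points. At a base point $\cG_p$ is cyclic of infinite length, so it has no non-zero summand of finite length. Therefore $\cG$ is indecomposable, and so is $M$ by Theorem \ref{corr}.

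In case (b) we have $n-r\ge2$, and $\Sigma$ is the set of points where $\cG_p$ is not cyclic. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Sufficiency is Proposition \ref{constr} (a). There are no modules with $r>n$ by Lemma \ref{quot} and the inequality following it. The case $r=n$ is settled by Theorem \ref{rankn} (2).
\end{proof}

\begin{Remark}\label{compare}
Suppose that $I=I_1I_2$ is unidirectional, with $I_i$ of order $r_i\ge1$, and let $g$ be the corresponding irreducible form. The initial forms of degree $r_i$ of $I_i$ are divisible by $g$, so $\fkm^{r_2-1}I_1+\fkm^{r_1-1}I_2\ne\fkm^{n-1}$. Thus unidirectional ideals satisfy the condition in Theorem \ref{known} (2). Theorem \ref{main1} therefore shows that this sufficient condition of Hayasaka and Kodiyalam is necessary in every rank.
\end{Remark}

\section{Modules of rank $\ord(I)-1$}

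We first reduce the classification in rank $n-1$ to a local problem at each base point, and then solve the local problem.

\begin{Definition}
Let $(T,\fkn)$ be a two-dimensional regular local ring, and fix $u\in\fkn\setminus\fkn^2$. A \emph{pointed module} is a pair $(Q,\xi)$ consisting of an admissible $T$-module $Q$ and an element $\xi\in Q/uQ$. Isomorphisms are required to preserve $\xi$. The \emph{weight} of $(Q,\xi)$ is $\ell_T(T\xi)$. The pair is \emph{reduced} if the image of $\xi$ in $C/uC$ is non-zero for every split surjection $Q\to C$ with $C\ne0$.

For a complete $\fkn$-primary ideal $\fka$, let $\cP(\fka,u)$ be the set of isomorphism classes of reduced pointed modules with $\Fitt_0(Q)=\fka$. When this set is finite, let $P_{\fka,u}(t)$ be the sum of $t^{\text{weight}}$ over its elements.
\end{Definition}

If $Q$ is indecomposable, then $(Q,\xi)$ is reduced if and only if $\xi\ne0$. In particular, $\cP(\fka,u)$ always contains $(T/\fka,1)$, and all of its elements have positive weight.

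\begin{Theorem}\label{corank1}
Let $I$ be a complete $\fkm$-primary ideal of order $n\ge3$. Then $\cM(I,n-1)$ is in bijection with the set of the following data:
\begin{enumerate}
\item an element $(Q_p,\xi_p)\in\cP(I_p,u_p)$, of weight $h_p$ say, for each base point $p$;
\item an integer $a$ such that, with $h=\sum_ph_p\deg p$,
$$\begin{cases}a=h+n-d-2&(d<n)\\0\le a\le h-2&(d=n).\end{cases}$$
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{corr}, we must classify sheaves $\cG$ with $\lambda(\cG)=1$. Put $\cQ=\cQ(\cG)$ and $Q_p=Q_p(\cG)$. The subsheaf $\fkm(\cG/\cQ)$ has finite support, so it is zero. Hence $\cG/\cQ$ is a torsion-free sheaf of rank one on $Z$, and we have an exact sequence
\begin{equation}\label{ext}
0\to\cQ\to\cG\to\cO_Z(a)\to0.
\end{equation}
Since $H^1(\cQ)=0$, such an extension is globally generated if and only if $a\ge0$.

Fix a generator $\varepsilon_p$ of $\cO_Z(a)_p$ at each base point. As $\cQ$ has finite support,
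$$\Ext^1_X(\cO_Z(a),\cQ)=\bigoplus_p\Ext^1_{T_p}(T_p/(u_p),Q_p)=\bigoplus_pQ_p/u_pQ_p.$$
The class of \eqref{ext} is $(\xi_p)$, where $\xi_p$ is the class of $u_p\tilde\varepsilon_p$ for a lift $\tilde\varepsilon_p\in\cG_p$ of $\varepsilon_p$. The subsheaf $\cQ$ is canonical, and every automorphism of $\cO_Z(a)$ is multiplication by a unit of $R$. So the isomorphism class of $\cG$ is the same thing as the integer $a$ together with the isomorphism classes of the pairs $(Q_p,\xi_p)$.

Since $\lambda(\cG)=1$, the sheaf $\cG$ is decomposable if and only if it has a non-zero summand $C$ supported at one point $p$. A map $\cG\to C$ is a split surjection if and only if its restriction to $\cQ$ is one, because every map $C\to\cG$ lands in $\cQ$. A map $\cQ\to C$ extends to $\cG$ if and only if it sends $\xi_p$ to zero in $C/u_pC$. Hence $\cG$ is indecomposable if and only if all the pairs $(Q_p,\xi_p)$ are reduced.

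It remains to impose the condition $\mu_R(G)=n-1$, where $G=H^0(\cG)$. Put $Q=\bigoplus_pQ_p$. Then $G/Q=H^0(\cO_Z(a))$ is a $k$-vector space of dimension $a+1$. So $\fkm Q\subset\fkm G\subset Q$, and $\dim_kQ/\fkm Q=d$ by \eqref{gens}. Let $z\in\fkm$ and $s\in G$. At $p$, write $z=z_pu_p$ and $s\equiv s_p\tilde\varepsilon_p$ modulo $Q_p$. Then the class of $zs$ in $Q/\fkm Q$ is $(z_ps_p\xi_p)_p$. Since $a\ge0$, the products of linear forms and forms of degree $a$ span $H^0(\cO_Z(a+1))$. Therefore $\fkm G/\fkm Q$ is the image of the restriction map
$$H^0(\cO_Z(a+1))\longrightarrow\bigoplus_pT_p\xi_p\cong H^0(\cO_D),\qquad D=\sum_ph_p\,p.$$
The divisor $D$ on $Z$ has degree $h$, so this map has rank $\min\{a+2,h\}$. We obtain
$$\mu_R(G)=a+1+d-\min\{a+2,h\}.$$
If $a+2\le h$, this equals $n-1$ exactly when $d=n$. If $a+2\ge h$, it equals $n-1$ exactly when $a=h+n-d-2$. When $d<n$, this value of $a$ satisfies $a+2\ge h$. It is also non-negative, because either $d=0$ and $n\ge3$, or $h\ge1$. This gives condition (2).
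\end{proof}

For the rest of this section, $(T,\fkn)$ is a two-dimensional regular local ring with infinite residue field $\kappa$, $\fkn=(u,v)$, and $\fka$ is a complete $\fkn$-primary ideal. We put $e=\ell_T(T/(\fka+(u)))$. Note that $((u)+\fkn^2)^2=(u^2,uv^2,v^4)$.

\begin{Proposition}\label{infinite}
If $\fka\subset\fkn^3$ or $\fka\subset(u^2,uv^2,v^4)$, then $\cP(\fka,u)$ contains at least $|\kappa|$ elements of weight at least two.
\end{Proposition}

\begin{proof}
Either $\ord(\fka)\ge3$, or $\fka$ is unidirectional of order two. By Proposition \ref{constr} (a) with $r=2$, the module $Q=\fkn/\fka$ is admissible and indecomposable, with $\Fitt_0(Q)=\fka$. We have $Q/uQ=\fkn/(\fka+u\fkn)$. Let $\theta$ be an automorphism of $Q$, and write
$$\theta(u)=\alpha u+\beta v,\qquad\theta(v)=\gamma u+\delta v.$$
The relation $v\theta(u)=u\theta(v)$ gives
\begin{equation}\label{rel}
(\alpha-\delta)uv+\beta v^2-\gamma u^2\in\fka.
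\end{equation}
Let $c$ run over a set of representatives of $\kappa$ in $T$.

Suppose that $\fka\subset\fkn^3$. By \eqref{rel}, $\theta$ acts on $\fkn/\fkn^2$ as a scalar. So the elements $\xi_c=v+cu$ lie in distinct orbits of $\Aut(Q)$. They have weight at least two, since $v^2\notin\fkn^3+u\fkn$.

Suppose that $\fka\subset(u^2,uv^2,v^4)$, and put $\xi_c=cu+v^2$. These elements have weight at least two, since $v^3\notin u\fkn+(v^4)$. Reducing \eqref{rel} modulo $u$ gives $\beta\in(u,v^2)$, and then \eqref{rel} gives $\alpha-\delta\in\fkn$. Hence
$$\theta(\xi_c)\equiv c\alpha u+\delta v^2\pmod{u\fkn+(v^3)}.$$
If $\theta(\xi_c)=\xi_{c'}$, it follows that $\delta\equiv1$ and $c'\equiv c\alpha\equiv c$ modulo $\fkn$. So these elements also lie in distinct orbits.
\end{proof}

\begin{Proposition}\label{finite}
Suppose that $\fka\not\subset\fkn^3$ and $\fka\not\subset(u^2,uv^2,v^4)$. Then $\cP(\fka,u)$ is finite, and
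$$P_{\fka,u}(t)=t+t^2+\dots+t^e+A(t)+B(t),$$
where $A$ and $B$ are as follows.
\begin{enumerate}
\item $A=0$ unless $\fka$ is a product of two complete ideals of order one. In that case one can write $\fka=\fkb\fkc$ with $\fkb+(u)=\fkn$, and $A=\sum_jt^{e-1-j}$. The sum is over the integers $0\le j\le e-2$ with $v^j\notin(\fkc:\fkb)+(u)$, and $j=0$ is omitted if $\fkc\subset\fkb$.
\item $B=0$ unless $\fka$ is unidirectional of order two. In that case let $(T_i,\fka_i)_{0\le i\le s}$ be the sequence attached to $(T,\fka)$ in Corollary \ref{order2}, and let $\kappa_i$ be the residue field of $T_i$. Then
$$B=\begin{cases}(2s+1-[\kappa_s:\kappa])\,t&(e=2)\\2t+t^2&(e>2).\end{cases}$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Q$ be admissible with $\Fitt_0(Q)=\fka$. Then $\mu(Q)\le\ord(\fka)\le2$. So $Q$ is cyclic, or a sum of two non-zero cyclic modules, or indecomposable with $\mu(Q)=2$. These three cases give the three terms.

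\smallskip
\emph{Cyclic modules.} Here $Q\cong T/\fka$ and $Q/uQ\cong T/(u,v^e)$. Up to units, the non-zero elements are the $v^j$ with $0\le j<e$, and $v^j$ has weight $e-j$.

\smallskip
\emph{Sums of two cyclic modules.} Here $Q\cong T/\fkb\oplus T/\fkc$, where $\fkb,\fkc$ are complete of order one and $\fka=\fkb\fkc$. By Zariski's factorization theorem, $\fka$ determines the pair $\{\fkb,\fkc\}$. By hypothesis, these ideals do not both lie in $(u,v^2)$, so we may assume that $\fkb+(u)=\fkn$. Then
$$Q/uQ=\kappa\oplus T/(u,v^{e-1}).$$
If $(Q,\xi)$ is reduced, both components of $\xi$ are non-zero. So we may assume that $\xi=(1,v^j)$ with $0\le j\le e-2$. The weight is $e-1-j$, so different $j$ give different classes.

If $\fkb=\fkc$, then $e=2$, and $(1,1)$ is killed by the difference of the two projections. This agrees with (1). Suppose that $\fkb\ne\fkc$. By the Krull--Schmidt theorem, it is enough to test split surjections onto $T/\fkb$ and onto $T/\fkc$. Up to a unit, these are the maps which restrict to the identity on the corresponding summand. One of the first kind kills $\xi$ if and only if some map $T/\fkc\to T/\fkb$ sends $v^j$ to a unit, that is, if and only if $j=0$ and $\fkc\subset\fkb$. One of the second kind kills $\xi$ if and only if $v^j\in(\fkc:\fkb)+(u)$. So this case contributes $A$.

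\smallskip
\emph{Indecomposable modules with two generators.} By Theorem \ref{rankn} and Corollary \ref{order2}, these exist only if $\fka$ is unidirectional of order two, and then there are $s$ of them. We must count the non-zero orbits of $\Aut(Q)$ on $Q/uQ$.

Suppose first that $e=2$. The quadratic initial form of $\fka$ is then not divisible by $u$. So $\fkn T_1=uT_1$, and \eqref{deg} gives
\begin{equation}\label{two}
[\kappa_1:\kappa]\cdot\ell_{T_1}(T_1/(\fka_1+uT_1))=2.
\end{equation}
By Theorem \ref{rankn} (3), $Q\cong F/M(Q')$, where $Q'$ is an indecomposable admissible $T_1$-module with $\Fitt_0(Q')=\fka_1$, and $F=T^2\to Q'$ is a minimal free cover over $T$. Since $\ell(Q/uQ)=2=\mu(Q)$, we have
$$Q/uQ=F/\fkn F=Q'/uQ'.$$
In particular, every non-zero element has weight one. Automorphisms of $Q$ lift to $F$, and so do $T_1$-automorphisms of $Q'$. By Proposition \ref{dict} (1), an automorphism of $F$ preserves $M(Q')$ if and only if it induces a $T_1$-automorphism of $Q'$. Hence $\Aut_T(Q)$ and $\Aut_{T_1}(Q')$ have the same image in $\GL(F/\fkn F)$, and so they have the same orbits.

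If $Q'$ is not cyclic, then $\fka_1$ is unidirectional of order two. By \eqref{two}, $\kappa_1=\kappa$ and $\ell(T_1/(\fka_1+uT_1))=2$, so we can repeat the argument over $T_1$. We end with a cyclic module $T_i/\fka_i$, and each $i\in\{1,\dots,s\}$ arises from exactly one $Q$. The number of non-zero orbits for this module is
$$\ell_{T_i}(T_i/(\fka_i+uT_i))=2/[\kappa_i:\kappa].$$
Since $\kappa_i=\kappa$ for $i<s$, the total is $2s+1-[\kappa_s:\kappa]$.

Now suppose that $e>2$. The quadratic initial form of $\fka$ is then $u^2$, so $\fka\subset(u^2,uv^2,v^3)$ and $\fkn T_1=vT_1$. In terms of these three generators, some element of $\fka$ has a unit as the coefficient of $u^2$. By hypothesis, some element has a unit as the coefficient of $v^3$. One of these two elements, or their sum, has both properties. So $\fka$ contains an element
$$f=u^2-vw,\qquad w=\epsilon v^2+buv,$$
with $\epsilon$ a unit and $b\in T$. Since $f/v^2$ has order one in $T_1$, we have $s=1$. By Proposition \ref{constr}, $Q\cong\fkn/\fka$, and hence $Q/uQ=\fkn/(u\fkn+(v^3))$.

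As $vw-u^2\in\fka$, there is a $T$-linear map $\theta:\fkn\to Q$ with $\theta(v)=u$ and $\theta(u)=w$. We claim that $\theta(\fka)=0$. Let $g=\alpha u+\beta v\in\fka$ with $\alpha,\beta\in\fkn$, and put $g'=\alpha w+\beta u\in\fkn^2$. Then
$$vg'=ug-\alpha f\in\fkn\fka,$$
so $g'\in\fka T_1$. At every other closed point of the blow-up of $\fkn$, the ideals $\fka$ and $\fkn^2$ have the same stalk. So $g'\in\fka$ by Lemma \ref{local}, which proves the claim.

Thus $\theta$ is an endomorphism of $Q$. It is nilpotent, because $\theta^2(Q)\subset\fkn Q$. On $Q/uQ$ it satisfies $\theta(v)=u$ and $\theta(u)=\epsilon v^2$. Let $\xi=\alpha v+\beta u+\gamma v^2$ be a non-zero element of $Q/uQ$. If $\alpha$ is a unit, then $\xi=(\alpha+\gamma v+\beta\theta)(v)$. Otherwise we may take $\alpha=0$ after changing $\gamma$. If now $\beta$ is a unit, then $\xi=(\beta+\gamma\epsilon^{-1}\theta)(u)$. Otherwise $\xi$ is a unit times $v^2$. So every non-zero orbit contains one of $v,u,v^2$, whose weights are $2,1,1$. The last two lie in different orbits, because $v^2\in\fkn Q$ and $u\notin\fkn Q$. Hence $B=2t+t^2$.
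\end{proof}

\section{Proof of Theorem \ref{main2} and examples}

In this section $k$ is infinite. The residue field of each $T_p$ is a finite extension of $k$, so it has the same cardinality.

\begin{proof}[Proof of Theorem \ref{main2}]
If $M\in\cM(I,r)$, then $M^{**}/M$ is a quotient of $(R/I)^r$. This Noetherian module has cardinality $|k|$, so it has at most $|k|$ submodules. Hence $\nu(I,r)\le|k|$ in all cases.

(1) There are $|k|$ choices for the set $\Sigma$ in Proposition \ref{constr} (b), and they give distinct elements of $\cM(I,r)$.

(2) Suppose that a base point $p$ satisfies one of the two inclusions. Proposition \ref{infinite} gives $|k|$ choices of $(Q_p,\xi_p)$ of weight at least two. At every other base point $q$, take $(T_q/I_q,1)$. Then $h\ge2$, so there is an integer $a$ as in Theorem \ref{corank1}. Therefore $\nu(I,n-1)=|k|$.

If there is no such point, then all the sets $\cP(I_p,u_p)$ are finite by Proposition \ref{finite}. The coefficient of $t^h$ in $P_I(t)$ is the number of choices in Theorem \ref{corank1} (1) with the given value of $h$. Each choice allows one value of $a$ if $d<n$, and $h-1$ values if $d=n$. This gives the formula.

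(3) The formula is Theorem \ref{rankn} (3). Put $\fka=I_p$. If $\ord(\fka)\le2$, the sum is finite by Corollary \ref{order2}. If $\ord(\fka)\ge4$, then $\nu(\fka,2)$ is infinite by (1).

Let $\ord(\fka)=3$. If some transform of $\fka$ has order three, then $\nu(\fka,2)$ is infinite by (2). Suppose instead that all the transforms $\fka_q$ have order at most two. None of them is contained in $((u_q)+\fkn_q^2)^2$, since this would force $e_q\ge4$, contrary to \eqref{deg}. So $\nu(\fka,2)$ is finite by (2). Finally, $\nu(\fka,3)$ is finite by Theorem \ref{rankn} and Corollary \ref{order2}.
\end{proof}

The proof of (3) applies to any complete ideal $\fka$, so it also gives the following.

\begin{Corollary}
There are only finitely many indecomposable integrally closed modules $M$ with $I(M)=I$, up to isomorphism, if and only if $\ord(I)\le2$, or $\ord(I)=3$ and $\ord(I_p)\le2$ for every base point $p$.
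\end{Corollary}

We end with some examples, in which $\fkm=(x,y)$.

\begin{Example}
Let $I=\fkm^n$ with $n\ge3$. There are no base points, so $d=0$ and $P_I=1$. Hence $\nu(I,n)=0$, $\nu(I,n-1)=1$, and $\nu(I,r)=|k|$ for $2\le r\le n-2$.
\end{Example}

\begin{Example}
Let $I=I_1I_2$, where $I_1=(x^2,xy^2,y^3)$ and $I_2=(x^3,x^2y,y^2)$. This ideal has order four and two base points, so $\nu(I,4)=0$. Both transforms have order one. By Theorem \ref{rankn} (1), there is exactly one integrally closed module $M$ of rank four without free summands and with $I(M)=I$. It is the direct sum of two indecomposable modules of rank two, so it has no ideal as a summand.

At each base point $e_p=2$, so $P_I=(t+t^2)^2$. Since $d=4$, we get $\nu(I,3)=12-4=8$.
\end{Example}

\begin{Example}
Let $I=\overline{(x^3,y^5)}$. This ideal is unidirectional. With $u=y$ and $v=x/y$, its transform is $\fka=(u^2,uv^2,v^3)$. Here $e=3$, $A=0$ and $B=2t+t^2$, so $P_I=3t+2t^2+t^3$. Thus $\nu(I,2)=10-6=4$ and $\nu(I,3)=1+\nu(\fka,2)=2$.
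\end{Example}

\begin{Example}
Let $I=\overline{(x^2,y^3)}\cdot\overline{(x^3,y^4)}$. Four indecomposable modules of rank two with this Fitting ideal are constructed in \cite[Section 5]{Ha1}. The ideal is unidirectional of order five, and its transform is $(u,v^2)(u,v^3)\subset(u,v^2)^2$, with $u$ and $v$ as above. Therefore
$$\nu(I,2)=\nu(I,3)=\nu(I,4)=|k|,\qquad\nu(I,5)=2.$$
\end{Example}

\end{document}
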